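\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}

\title{The Error Exponent of Ridge and Interpolating Classifiers\\
in the Anisotropic Gaussian Mixture Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the misclassification risk of ridge and minimum-norm interpolating classifiers in the two-component Gaussian mixture model, up to absolute constants in the exponent. The upper and lower bounds hold for every covariance matrix and every signal, at every confidence level and in expectation. For sub-Gaussian noise we prove an upper bound that removes the spectral condition, the alignment condition and a factor $1+k^*$ from the main theorem of Minsker, Ndaoud and Shen. As an application, we give necessary and sufficient conditions for these classifiers to attain the minimax exponent. Alignment plays no role in the conditions, but signal strength does: every finite regularization parameter is suboptimal for strong enough signals.
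\end{abstract}

\section{Introduction}
A linear classifier that fits its training labels exactly can be minimax optimal. Minsker, Ndaoud and Shen \cite{MNS} proved this for anisotropic mixtures, under one condition on the spectrum and another on the direction of the signal, and up to a remainder $e^{-cn}$. This paper computes the risk without these conditions and without a remainder.

\subsection{Statement of the problem}
Let $n,p\ge2$. We observe $(Y_i,\eta_i)$, $i=1,\dots,n$, with
\[
Y_i=\theta\eta_i+W_i\in\mathbb R^p,\qquad \theta\ne0 .
\]
The labels are i.i.d.\ Rademacher variables, independent of the i.i.d.\ noise vectors $W_i$. The noise has covariance $\Sigma=\sum_j\lambda_jv_jv_j^\top$, where $\lambda_1\ge\dots\ge\lambda_p>0$. We call it \emph{sub-Gaussian} if the coordinates $\lambda_j^{-1/2}v_j^\top W_i$ are independent and centered, with $\psi_2$-norms bounded by a constant. Let $Y$ and $W$ be the matrices with columns $Y_i$ and $W_i$. We study
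\[
\hat\eta_\lambda(\cdot)=\sign\langle\hat\theta_\lambda,\cdot\rangle,\qquad
\hat\theta_\lambda=\arg\min_\beta\ \tfrac1n\|\eta-Y^\top\beta\|^2+\lambda\|\beta\|^2,\qquad\lambda>0 .
\]
When $p>n$ we also allow $\lambda=0$, the minimum-norm solution $\hat\theta_0=\lim_{\lambda\to0}\hat\theta_\lambda$. The risk $\R(\hat\eta)$ is the probability of misclassifying a new observation, given the training data.

Put $r(A)=\Tr A/\|A\|$. By \cite[Theorems 2.1 and 2.2]{MNS}, the minimax value of $\E\R$ over $\|\theta\|^2\ge\Delta^2\lambda_1$ has an exponent of order
\[
\cM=\frac{\Delta^4}{\Delta^2+r(\Sigma^2)/n},
\]
and the averaging classifier ($\lambda=\infty$) attains it. For finite $\lambda$, let $k^*$ be the least $k$ with $n\lambda+\sum_{j>k}\lambda_j\ge C_1n\lambda_{k+1}$, where $C_1>1$ is a constant. The main result \cite[Theorem 3.1]{MNS} assumes that $k^*\le n/2$ and that $\sum_{j\le k^*}\langle\theta,v_j\rangle^2\le\|\theta\|^2/5$. It states that, with probability $1-\delta-e^{-cn}$,
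\begin{equation}\label{eq:MNS}
\R(\hat\eta_\lambda)\le C\exp\Bigg(\frac{-c\|\theta\|^4}{(1+k^*)\theta^\top\Sigma\theta+\frac1n\big[k^*\lambda_{k^*}^2+\sum_{j>k^*}\lambda_j^2+(k^*\lambda_{k^*}^2+\lambda_{k^*+1}^2)\log\frac1\delta\big]}\Bigg).
\end{equation}
We ask for the correct exponent for all $\Sigma,\theta,\lambda$ and $\delta$. Very small $\delta$ matters, because rare training samples dominate $\E\R$ when the signal is strong.

\subsection{Notation and definitions}
We write $\|\cdot\|$ for the Euclidean and spectral norms and $\Phi^c$ for the normal tail. The relations $\lesssim$ and $\asymp$ hide absolute constants, and refer to the Loewner order for symmetric matrices. For sub-Gaussian noise, constants may depend on the $\psi_2$ bound. Throughout, $\gamma=n\lambda$ and $m=n-1$.

Let $\Gamma$ be positive semidefinite, with eigenvalues $\mu_1\ge\mu_2\ge\dots$, and of rank at least $n$ if $\gamma=0$. For $\ka>0$ put
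\[
\Pi_\ka=\Gamma(\Gamma+\ka)^{-1},\quad Q_\ka=\Pi_\ka-\Pi_\ka^2,\quad d(\ka)=\frac\gamma\ka+\Tr\Pi_\ka,\quad \nu(\ka)=\frac\gamma\ka+\Tr Q_\ka .
\]
The \emph{effective regularization} $\ka_*$ and the \emph{effective sample size} $N$ of $\Gamma$ are defined by
\[
d(\ka_*)=n-\tfrac12,\qquad N=\nu(\ka_*)=n-\tfrac12-\Tr\Pi_{\ka_*}^2 .
\]
The half-integer ensures $N\ge1/4$. Define the rate function
\[
J(\ka)=\int_{\ka_*}^\ka\big(n-\tfrac12-d(x)\big)\frac{dx}x\ \ge0 .
\]
For $t\ge1$, let $\ka_-<\ka_+$ be the two solutions of $J(\ka)=N+t$, and set
\[
M_t=\Pi_{\ka_-}-\Pi_{\ka_+},\qquad T_t=\Gamma M_t,\qquad b_t=\ka_-+\|T_t\|+\frac{\Tr T_t}{N+t}.
\]

\subsection{Related work}
Cao, Gu and Belkin \cite{CGB} and Wang and Thrampoulidis \cite{WT} treat covariances of large effective rank. The closest result after \cite{MNS} is due to Tsigler, Chamon, Frei and Bartlett \cite{TCFB}. They characterize the typical risk without an alignment condition, and also give bounds under label noise. They assume that deleting a number of eigenvalues that is small compared to $n$ leaves an effective rank that is large compared to $n$. This implies $N\asymp n$. Their guarantees, like \eqref{eq:MNS}, do not go beyond confidence $1-e^{-cn}$.

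When $p\asymp n$ and the spectrum is bounded, precise formulas for the typical risk are known \cite{DW,ZPYH}. Cheng and Montanari \cite{CM} give dimension-free formulas for regression, in which $\ka_*$ and the factor $n/N$ appear. Zhu and Lu \cite{ZL} study the tails of the regression risk for isotropic designs, after averaging over signal and noise. For maximum-margin and early-stopped classifiers, see \cite{HVZ,BLR}.

Our Gaussian proofs start from an exact formula for the law of a ridge residual. Computing the density of an estimator by a Kac--Rice argument is classical \cite{Sk}. The formula is a finite-sample counterpart of the equivalent sequence model \cite{CM,HX}, and the random subsets in it are related to the determinantal designs of \cite{DLM}. The sub-Gaussian proof adapts the resolvent path of \cite{CM} and the spectral splitting of \cite{BLLT}.

\subsection{Contribution}
\begin{itemize}
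\item For Gaussian noise, Theorem~\ref{thm:main} gives matching bounds on $\R(\hat\eta_\lambda)$ at every confidence level, and on $\E\R(\hat\eta_\lambda)$, for all $\Sigma$ and $\theta$.
\item For sub-Gaussian noise, Theorem~\ref{thm:subG} sharpens \eqref{eq:MNS} and removes both of its hypotheses.
\item Theorem~\ref{thm:minimax} determines when $\hat\eta_\lambda$ attains the minimax exponent.
\end{itemize}
As in \cite{MNS}, we do not identify the numerical constants in the exponents.

\section{Least squares classifiers: the Gaussian case}
Let $\Sigma_\theta$ be the compression of $\Sigma$ to the hyperplane $\theta^\perp$. With the above quantities computed for $\Gamma=\Sigma_\theta$, put
\[
F(\ka)=\frac1{\ka\,\theta^\top(\Sigma+\ka)^{-1}\theta},\qquad S_t=b_t\big(F(\ka_-)-F(\ka_+)\big),\qquad V_t=b_t\,\frac{\Tr T_t+t\|T_t\|}n ,
\]
\[
\rho_t=\frac1{S_t+V_tF(\ka_*)^2}\quad\text{if }tS_t\le n,\qquad\qquad\rho_t=0\quad\text{otherwise}.
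\]

\begin{theorem}\label{thm:main}
Let the noise be Gaussian. There are absolute constants $c,C>0$ such that, for all $\Sigma,\theta,\lambda$ and all $t\ge1$,
\[
\Prob\big(\R(\hat\eta_\lambda)\le Ce^{-c\rho_t}\big)\ge1-Ce^{-ct},\qquad
\Prob\big(\R(\hat\eta_\lambda)\ge ce^{-C\rho_t}\big)\ge e^{-Ct}.
\]
Consequently,
\[
ce^{-C\cE}\le\E\R(\hat\eta_\lambda)\le Ce^{-c\cE},\qquad\text{where }\ \cE=\inf_{t\ge1}(t+\rho_t).
\]
\end{theorem}

One may read $[\ka_-,\ka_+]$ as the range of the effective regularization over events of probability $e^{-t}$. The term $S_t$ would be present even if the sample mean were exact, while $V_t$ accounts for its error.

For $t\lesssim N$, and in particular for $t=1$, Lemma~\ref{lem:spec} gives $\ka_\pm\asymp\ka_*$. Then $M_t\asymp Q_{\ka_*}$ and $b_t\asymp\ka_*n/N$, so
\begin{equation}\label{eq:typical}
S_t+V_tF(\ka_*)^2\asymp\frac nN\cdot\frac{\theta^\top\Sigma(\Sigma+\ka_*)^{-2}\theta+\big(\Tr\Pi_{\ka_*}^2+t\|\Pi_{\ka_*}\|^2\big)/n}{\big(\theta^\top(\Sigma+\ka_*)^{-1}\theta\big)^2}.
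\end{equation}

Larger $t$ produces further regimes, already for $\Sigma=I_p$ with $p\ge2n$ and $\|\theta\|=\Delta$. Here $S_t\asymp(1+1/\ka_-)/\Delta^2$, $V_t\asymp(p+t)/n$ and $n+t\asymp n+p\log(1+1/\ka_-)+n\lambda/\ka_-$. Optimizing over $\ka_-$ gives
\[
\cE\asymp1+\min\Big\{\frac{\Delta^4}{\Delta^2+p/n},\ \ p\log\Big(2+\frac{\Delta^2}p\Big)+\Delta\sqrt{n\lambda}\Big\}.
\]
As $\Delta\to\infty$, the exponent is thus logarithmic in $\Delta$ for interpolation and linear for ridge, whereas it is quadratic for averaging.

Theorem~\ref{thm:main} rests on the following statement about ridge residuals.

\begin{prop}\label{prop:res}
Let $\Gamma\succ0$, let $X$ have $m$ independent $\mathcal N(0,\Gamma)$ columns, and let $P=I-X(X^\top X+\gamma)^{-1}X^\top$. Fix a vector $v$ and $t\ge1$.
\begin{enumerate}
\item[(i)] With probability at least $1-Ce^{-ct}$,
\[
\|\Gamma^{1/2}Pv\|^2\lesssim b_t\,v^\top M_tv,\qquad
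\Big|\sqrt{v^\top(I-P)v}-\sqrt{v^\top\Pi_{\ka_*}v}\Big|^2\lesssim v^\top M_tv .
\]
\item[(ii)] With probability at least $e^{-Ct}$, $\ \|\Gamma^{1/2}Pv\|^2\gtrsim b_t\,v^\top M_tv$.
\end{enumerate}
\end{prop}

\section{Interpolation and regularization for sub-Gaussian mixtures}
In this section $\ka=\ka_*$, $N$ and $\Pi=\Pi_{\ka_*}$ are computed for $\Gamma=\Sigma$.

\begin{theorem}\label{thm:subG}
Let the noise be sub-Gaussian. For all $\Sigma,\theta,\lambda$ and $\delta\in(0,1)$, with probability at least $1-\delta-Cne^{-cN}$,
\[
\R(\hat\eta_\lambda)\le C\exp\Bigg(-c\,\frac Nn\cdot\frac{\big(\theta^\top(\Sigma+\ka)^{-1}\theta\big)^2}{\theta^\top\Sigma(\Sigma+\ka)^{-2}\theta+\big(\Tr\Pi^2+\|\Pi\|^2\log\frac1\delta\big)/n}\Bigg).
\]
\end{theorem}

The theorem is informative once $N\ge C\log n$. To see that it contains \eqref{eq:MNS}, suppose that $k=k^*\le n/2$ and put $\Lambda=\gamma+\sum_{j>k}\lambda_j$. From $\Lambda/(\lambda_{k+1}+\ka)\le n-\frac12\le k+\Lambda/\ka$ we get $\lambda_{k+1}\lesssim\ka\lesssim\Lambda/n$. Hence
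$N\ge\frac{\ka}{\ka+\lambda_{k+1}}(n-\frac12-k)\gtrsim n$. If $k\ge1$, minimality of $k$ gives $\ka\lesssim\lambda_k$. The alignment condition gives $\ka\theta^\top(\Sigma+\ka)^{-1}\theta\gtrsim\|\theta\|^2$. Finally $\ka^2\Sigma(\Sigma+\ka)^{-2}\preceq\Sigma$, and the eigenvalues of $\ka\Pi$ are at most $\min(\ka,\lambda_j)$. This yields \eqref{eq:MNS} without the factor $1+k^*$.

Some remainder is unavoidable here, because Theorem~\ref{thm:main} is false for general sub-Gaussian noise. Let $\lambda>0$ and $\theta\perp v_1$, and let the first standardized coordinate of the noise be Rademacher. With probability $2^{-n}$ it equals $\eta_i$ for every $i$. On that event $\R(\hat\eta_\lambda)\to1/2$ as $\lambda_1\to\infty$, however large $\|\theta\|$ is.

\section{Application to minimax supervised clustering}
Let $N$ be computed for $\Gamma=\Sigma$, and put
\[
n_\lambda=n+\frac{n\lambda+\sum_{j\ge2}\lambda_j}{\lambda_2},\qquad
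\R^*_\lambda(\Delta)=\sup_{\|\theta\|^2\ge\Delta^2\lambda_1}\E\R(\hat\eta_\lambda).
\]

\begin{theorem}\label{thm:minimax}
Let the noise be Gaussian.
\begin{enumerate}
\item[(i)] If $N\ge\eps n$ and $\Delta^2\le n_\lambda/\eps$, then $\R^*_\lambda(\Delta)\le C_\eps e^{-c_\eps\cM}$, with constants depending only on $\eps>0$.
\item[(ii)] In all cases, $\R^*_\lambda(\Delta)\ge c\exp\big(-C\min\{N/n,\sqrt{n_\lambda}/\Delta\}\,\cM\big)$.
\end{enumerate}
\end{theorem}

So, along any sequence of problems with $\cM\to\infty$, the classifier $\hat\eta_\lambda$ attains the order of the minimax exponent if and only if
\[
N\gtrsim n\qquad\text{and}\qquad\Delta^2\lesssim n_\lambda .
\]
By comparison, \cite[Proposition 3.1]{MNS} assumes $k^*\le n/2$, restricts $\theta$ to a cone, and has an additive term $e^{-cn}$.

The theorem also answers the question, raised in \cite{MNS}, of what happens for large $k^*$. Both outcomes occur. Take $\lambda=0$ and $p\ge2n\ge8$. For $\lambda_j=j^{-2}$ we have $k^*>n/2$ but $N\asymp n$, so interpolation is optimal for $\Delta^2\lesssim n$. For $\lambda_j=e^{-j}$ we have $N\asymp1$, and it loses at least a factor of order $n$ in the exponent.

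\appendix
\section{Proofs for the Gaussian case}
The auxiliary lemmas and the quoted facts (F1)--(F4) are collected in Appendices~\ref{app:alg} and~\ref{app:prob}.

\subsection{Proof of Theorem~\ref{thm:main}}
\emph{Reduction.} The vectors $\eta_iY_i$ are i.i.d.\ $\mathcal N(\theta,\Sigma)$. Their mean is $\theta+\xi$ with $\xi\sim\mathcal N(0,\Sigma/n)$. Their centered scatter matrix is $XX^\top$, where $X$ has $m$ independent $\mathcal N(0,\Sigma)$ columns and is independent of $\xi$. Let $P=I-X(X^\top X+\gamma)^{-1}X^\top$. By the Sherman--Morrison formula, $\hat\theta_\lambda$ is a positive multiple of $P(\theta+\xi)$. This and the next identities extend to $\gamma=0$ by continuity.

Let $X',\xi'$ be the projections of $X,\xi$ on $\theta^\perp$, and let $P'$ be the analogue of $P$ built from $X'$ on $\theta^\perp$. Put
\[
\mathsf F=1/\theta^\top P\theta,\qquad w=\mathsf FP\theta,\qquad \mathsf S=w^\top\Sigma w,\qquad \mathsf V=\|\Sigma^{1/2}P'\xi'\|^2 .
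\]
Block inversion of $P^{-1}=I+XX^\top/\gamma$ gives $\mathsf FP=ww^\top+\mathsf FP'$. Hence
\begin{equation}\label{eq:margin}
\R(\hat\eta_\lambda)=\Phi^c\Big(\frac{1+w^\top\xi}{\|\Sigma^{1/2}(w+\mathsf FP\xi)\|}\Big),\qquad w+\mathsf FP\xi=(1+w^\top\xi)w+\mathsf FP'\xi' .
\end{equation}

By Gaussian regression, $y=X^\top\theta/\|\theta\|$ equals $X'^\top\beta+\sigma e$, with $e$ standard normal and independent of $X'$. The number $\mathsf F$ is the minimum of $\|w\|^2+\|X^\top w\|^2/\gamma$ subject to $\theta^\top w=1$, and $w$ is the minimizer. So, with $A=X'^\top X'+\gamma$,
\[
\mathsf S=\sigma^2+\|\Sigma_\theta^{1/2}(\beta-X'A^{-1}y)\|^2,\qquad\mathsf F=\|\theta\|^{-2}+y^\top A^{-1}y .
\]
In the same way,
\begin{equation}\label{eq:Fvar}
F(\ka)=\min_{\theta^\top w=1}\big(\|w\|^2+w^\top\Sigma w/\ka\big)=\|\theta\|^{-2}+\sigma^2/\ka+\beta^\top\Pi_\ka\beta .
\end{equation}
Apply Proposition~\ref{prop:res} with $\Gamma=\diag(\epsilon,\Sigma_\theta)$ and $v=(\sigma/\sqrt\epsilon,\beta)$ to the matrix $X'$ with the extra top row $\sqrt\epsilon\,e^\top$. As $\epsilon\to0$,
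\[
\|\Gamma^{1/2}Pv\|^2\to\mathsf S,\qquad v^\top(I-P)v\to\mathsf F-\|\theta\|^{-2},\qquad v^\top\Pi_\ka v\to F(\ka)-\|\theta\|^{-2},
\]
and $\ka_*,\ka_\pm,b_t$ tend to their values for $\Sigma_\theta$. Apply the proposition also with $\Gamma=\Sigma_\theta$ and $v=\xi'$, conditionally on $\xi$. The Gaussian quadratic form $n\xi'^\top M_t\xi'$ is $\lesssim\Tr T_t+t\|T_t\|$ with probability $1-e^{-t}$, and is $\gtrsim$ this quantity with probability $e^{-Ct}$.

Write $F_*=F(\ka_*)$ and $D_t=F(\ka_-)-F(\ka_+)$. We conclude that, with probability $1-Ce^{-ct}$,
\begin{equation}\label{eq:three}
\mathsf S\lesssim S_t,\qquad|\sqrt{\mathsf F}-\sqrt{F_*}|^2\lesssim D_t,\qquad\mathsf V\lesssim V_t,
\end{equation}
and that each of the events $\{\mathsf S\gtrsim S_t\}$ and $\{\mathsf V\gtrsim V_t\}$ has probability at least $e^{-Ct}$. Note also that $w^\top\xi\sim\mathcal N(0,\mathsf S/n)$ given $X$, and that the definitions imply
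\begin{equation}\label{eq:VD}
V_tD_t^2\le S_t^2(1+t/n).
\end{equation}

\emph{Upper bound.} We may assume $\rho_t\ge1$, so $S_t\le\min(1,n/t)$. With probability $1-Ce^{-ct}$, \eqref{eq:three} holds and $|w^\top\xi|\le1/2$. The argument of $\Phi^c$ in \eqref{eq:margin} is then positive. Its inverse square is $\lesssim S_t+V_t(F_*+D_t)^2\lesssim1/\rho_t$, by \eqref{eq:VD}.

\emph{Lower bound.} Given $X$, one of the two vectors $\Sigma^{1/2}(w\pm\mathsf FP\xi)$ has norm at least $\sqrt{\mathsf S}$, and $|w^\top\xi|\le\sqrt{\mathsf S}$ with probability at least $2/3$. By symmetry of $\xi$, $\R\ge\Phi^c(1+\mathsf S^{-1/2})$ with conditional probability at least $1/3$. Moreover $\R\ge1/2$ when $w^\top\xi\le-1$. Therefore
\begin{equation}\label{eq:low1}
\Prob(\R\ge ce^{-C/S_t})\ge e^{-Ct},\qquad\text{and}\qquad\Prob(\R\ge1/2)\ge e^{-Ct}\ \text{ if }tS_t\gtrsim n .
\end{equation}
It remains to show that $\R\ge c\exp(-C/(V_tF_*^2))$ with probability $e^{-Ct}$. Let $t'=C't$ with $C'$ large. Event (ii) of Proposition~\ref{prop:res} at level $t$ meets event (i) at level $t'$, for every $v$. Hence $b_tM_t\lesssim b_{t'}M_{t'}$ and $V_t\lesssim V_{t'}$.

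Let $c'$ be small. If $S_{t'}\ge c'\min(V_tF_*^2,1,n/t')$, use \eqref{eq:low1} at level $t'$. Otherwise, with probability at least $e^{-Ct}/2$, we have at once $\mathsf V\gtrsim V_t$, $|w^\top\xi|\le1/2$, and \eqref{eq:three} at level $t'$. By \eqref{eq:VD}, $V_tD_{t'}^2\lesssim S_{t'}\le c'V_tF_*^2$, so $\mathsf F\ge F_*/2$. The inverse of the argument in \eqref{eq:margin} is then at least $\frac23\mathsf F\sqrt{\mathsf V}-\sqrt{\mathsf S}\gtrsim F_*\sqrt{V_t}$.

\emph{Expectation.} The lower bound gives $\E\R\ge ce^{-C(t+\rho_t)}$ for each $t$. For the upper bound we may assume $\cE\ge2$. Take $t=\cE/2$, for which $\rho_t\ge\cE/2$. \qed

\subsection{Proof of Proposition~\ref{prop:res}}\label{app:res}
By continuity, assume $\gamma>0$. Assume also that $v\ne0$ and that $\Gamma$ is diagonal. For a given $\ka$, write $\Pi=\Pi_\ka=\diag(\pi_j)$, $Q=Q_\ka$, $y=Q^{1/2}v$ and $\hat y=y/\|y\|$. For a standard Gaussian vector $g$, put
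\[
H=\gamma/\ka+g^\top Qg,\qquad\zeta=\hat y^\top(I-2\Pi)g,\qquad a=r\hat y-\Pi g,\qquad a'=a+g,
\]
where $r$ is the positive root of $r^2+r\zeta=H$. This equation says that $\langle a,a'\rangle=\gamma/\ka$.

Independently of $g$, let $\cS$ contain each index $j$ independently with probability $\pi_j$, and let $K_0$ be an independent Poisson variable with mean $\gamma/\ka$. Denote their law by $\Prob_\ka$. Then $K=K_0+|\cS|$ has mean $d(\ka)$ and variance $\nu(\ka)$. Finally, put
\[
\Omega=\frac{\|a_{\cS^c}\|^2\big(\|a'_\cS\|^2+K_0\big)+\langle a_\cS,a'_\cS\rangle^2}{r^2+H}.
\]
Lemma~\ref{lem:law} shows that the density $2\E_\ka[\mathbf 1_{K=m}\Omega\mid g]$, with respect to $\frac{d\ka}\ka\otimes\mathcal N(0,I)$, defines a probability law $\mathbf Q$ for $(\ka,g)$. Under $\mathbf Q$, $\|a\|^2\sim\chi^2_{m+1}$ and
\begin{equation}\label{eq:law}
\Big(\frac{\ka\|y\|^2\|a\|^2}{r^2},\ \ v^\top\Pi v+\frac{\|y\|\,y^\top g}r\Big)\ \overset{d}=\ \big(\|\Gamma^{1/2}Pv\|^2,\ v^\top(I-P)v\big).
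\end{equation}

\emph{Preliminaries.} Put $s=N+t$ and $u=\log(\ka/\ka_*)$. Define $\ka_0$ and $\ell$ by $d(\ka_0)=m$ and $d(\ka_*e^\ell)=m-\frac12$. A large $\ell$ signals a spectral gap after $\mu_m$. Let
\[
\psi(\ka)=\gamma/\ka+\log\det(I+\Gamma/\ka)+m\log\ka,\qquad J_0=\psi-\psi(\ka_0)\ge0 .
\]
Each outcome with $K=m$ has probability $e^{-\psi(\ka)}\gamma^{K_0}\prod_{j\in\cS}\mu_j/K_0!$. As functions of $u$, $J_0'=J'-\frac12$, and $J'$ increases from $0$ to $1$ on $[0,\ell]$. Therefore
\begin{equation}\label{eq:J0}
\Prob_\ka(K=m)=\Prob_{\ka_0}(K=m)\,e^{-J_0(\ka)},\qquad\frac{J-\ell}2\le J_0\le J+\frac{|u|+\ell}2 .
\end{equation}
For $L\ge1$, put $\ka_1=\ka/L$, $\ka_2=\ka L$, $\omega=L+1/L-2$ and
\[
D=(I+\omega Q)^{-1}=(\Gamma+\ka)^2(\Gamma+\ka_1)^{-1}(\Gamma+\ka_2)^{-1},\qquad M=\Pi_{\ka_1}(I-\Pi_{\ka_2}).
\]
Direct computation gives
\begin{equation}\label{eq:tilt}
LQD=M,\qquad\ka_2\Pi^2D=\Gamma M,\qquad e^{-J_0(\ka)}\,\E e^{-\omega H/2}=e^{-(J_0(\ka_1)+J_0(\ka_2))/2}.
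\end{equation}

\medskip\noindent\textbf{Step 1: part (i) when $\ell\le s/2$.}
By Lemma~\ref{lem:weight}(a) and the Cauchy--Schwarz inequality, a set $\mathcal B$ with sections $\mathcal B_\ka$ satisfies
\begin{equation}\label{eq:CS}
\mathbf Q(\mathcal B)\lesssim\int(1+\nu)\big[\Prob_\ka(K=m)\,\Prob(g\in\mathcal B_\ka)\big]^{1/2}du .
\end{equation}
Outside $(\ka_-,\ka_+)$ we have $J_0\ge J/4$ by \eqref{eq:J0}. There also $1+\nu\lesssim J$ and $J\ge\max(s,|u|/5)$, by Lemma~\ref{lem:spec} and convexity. So this region has $\mathbf Q$-mass at most $Ce^{-cs}$.

For $\ka\in(\ka_-,\ka_+)$ take $L=\min(\ka/\ka_-,\ka_+/\ka)$. Then $M\lesssim M_t$, and one of $\ka_1,\ka_2$ is an endpoint, where $J_0\ge s/4$. By \eqref{eq:tilt} and Markov's inequality,
\[
\Prob_\ka(K=m)\,\Prob\big(H\le s/(8L)\big)\le e^{-s/16}.
\]
With Gaussian probability $1-Ce^{-cs}$ we also have, for $x=y$ and $x=(I-2\Pi)y$,
\[
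|x^\top Dg|\le\sqrt s\,\|D^{1/2}x\|,\qquad g^\top\Pi^2Dg\lesssim\Tr\Pi^2D+s\|\Pi^2D\|,\qquad r^2\lesssim H+\zeta^2\lesssim s .
\]
On this interval $\nu$ and $|u|$ are $\lesssim s$. By \eqref{eq:CS}, these bounds and $H\ge s/(8L)$ hold with $\mathbf Q$-probability $1-Ce^{-cs}$.

On that event $s+\omega H\lesssim LH$. Splitting $I=D+\omega QD$ gives
\[
|x^\top g|^2\lesssim(s+\omega H)\|D^{1/2}x\|^2\lesssim H\,v^\top Mv,\qquad
\ka\|\Pi g\|^2\lesssim\ka\Tr\Pi^2D+\ka(s+\omega H)\|\Pi^2D\|\lesssim Hb_t .
\]
Now $1/r\le|\zeta|/H+H^{-1/2}$ and $\|y\|^2\le L\|D^{1/2}y\|^2=v^\top Mv$. Hence $\|y\|^2/r^2\lesssim v^\top M_tv/H$, and
\[
\frac{\ka\|y\|^2\|a\|^2}{r^2}\lesssim\ka\|y\|^2+b_t\,v^\top M_tv,\qquad\frac{\|y\|\,|y^\top g|}r\lesssim v^\top M_tv .
\]
Treating the eigenvalues below and above $\ka_-$ separately gives $\ka Q_\ka\preceq\ka_+Q_{\ka_+}\lesssim(\ka_-+\|T_t\|)M_t$. Also $|v^\top(\Pi_\ka-\Pi_{\ka_*})v|\le v^\top M_tv$. Part (i) now follows from \eqref{eq:law}.

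\medskip\noindent\textbf{Step 2: both parts when there is a spectral gap.}
Suppose $\ell\ge8$. Since $\int_0^\ell\nu\,du=1$, there is a point of $[0,\ell]$ where $\gamma/\ka+\sum_j\min(\pi_j,1-\pi_j)\le2\nu\le1/4$. Exactly $m$ of the $\pi_j$ exceed $1/2$ there. By monotonicity, $\gamma/\ka+\sum_{j>m}\pi_j\in[\frac12,\frac34]$ at $u=0$, and $\sum_{j\le m}(1-\pi_j)\in[\frac12,\frac34]$ at $u=\ell$. Thus
\[
N\le1,\qquad\Lambda:=\gamma+\sum_{j>m}\mu_j\asymp\ka_*,\qquad h:=\sum_{j\le m}\mu_j^{-1}\asymp e^{-\ell}/\ka_* .
\]
In this step the subscripts $1$ and $2$ denote the first $m$ coordinates and the remaining ones. Write $X_1=\Gamma_1^{1/2}G$, where $G$ is a square standard Gaussian matrix, and put
\begin{gather*}
z=\Gamma_1^{-1/2}v_1,\qquad\sigma^2=v_2^\top\Gamma_2v_2,\qquad\sigma_0^2=\sigma^2+\Lambda^2\|z\|^2\asymp\ka_*v^\top Q_{\ka_*}v,\\
\Xi=G^{-\top}(\gamma+X_2^\top X_2)G^{-1},\qquad f=G^{-\top}X_2^\top v_2 .
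\end{gather*}
Let $Pv=v-X\beta$ and $e=\Gamma_1^{1/2}(Pv)_1$. Then $G\beta=z-\Gamma_1^{-1}e$, and the normal equations $X^\top Pv=\gamma\beta$ become
\[
(I+\Xi\Gamma_1^{-1})e=e_0:=\Xi z-f .
\]
In particular $\|\Gamma_1^{-1/2}e\|\le\|\Gamma_1^{-1/2}e_0\|$.

Let $x\ge2$, and write $A\prec B$ for $A\le x^CB$. A column of $G^{-1}$ has squared norm distributed as $1/\chi_1^2$. Given the singular values, this squared norm exceeds $c\|G^{-1}\|_F^2/m$ with probability at least $c$. So $\Prob(\|G^{-1}\|_F^2>xm)\lesssim x^{-1/2}$. Markov's inequality in $X_2$ then gives $\Tr\Xi\prec m\Lambda$ and $\|f\|^2\prec m\sigma^2$. The law of $(\Xi,f)$ is rotation invariant. By Markov's inequality for a uniform rotation, for any fixed matrix $B$, with probability $1-Cx^{-1/2}$,
\[
\|B\Xi\|_F^2\prec m\Lambda^2\|B\|_F^2,\qquad\Tr B\Xi B^\top\prec\Lambda\|B\|_F^2,\qquad\|Bf\|^2\prec\sigma^2\|B\|_F^2 .
\]
Taking $B=z^\top$ and $B=\Gamma_1^{-1/2}$, we get in turn
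\begin{equation}\label{eq:gap}
\|e_0\|^2\prec m\sigma_0^2,\qquad\|\Gamma_1^{-1/2}e\|^2\prec h\sigma_0^2,\qquad\|e-e_0\|^2\prec(\Lambda h)^2m\sigma_0^2 .
\end{equation}
Also $\Lambda\|X_2\beta\|^2\le\Lambda(G\beta)^\top\Xi\,G\beta\prec\sigma_0^2$ and $\|\Gamma_2\|\le\Lambda$. Hence $\|\Gamma^{1/2}Pv\|^2\prec m\sigma_0^2$. With $v_1,v_2$ extended by zeros, we further have
\[
v_1^\top Pv_1\le z^\top\Xi z\prec\Lambda\|z\|^2,\qquad v_2^\top(I-P)v_2\le\|\Gamma_1^{-1/2}f\|^2\prec h\sigma^2 .
\]
The first bound uses $v_1^\top Pv_1=\min_\beta(\|v_1-X\beta\|^2+\gamma\|\beta\|^2)$ with $\beta=G^{-1}z$.

\emph{Part (i) when $\ell>s/2$.} We may assume $s\ge16$, as the claim is otherwise trivial. Since $J\le u$ on $[0,\ell]$, both $\ka_+$ and $\mu_m$ are $\gtrsim e^{s/2}\ka_*$. So $M_t\gtrsim Q_{\ka_*}$, and $(T_t)_{jj}\gtrsim e^{s/2}\ka_*$ for $j\le m$. This gives
\[
b_t\,v^\top M_tv\gtrsim s^{-1}e^{s/2}m\sigma_0^2,\qquad v^\top M_tv\gtrsim e^{s/2}\Lambda\|z\|^2+\sigma^2/\Lambda .
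\]
Take $x=2e^{cs}$ with $c$ small. The first claim follows. The second follows because both square roots are within $C(v^\top M_tv)^{1/2}$ of $\|v_1\|$.

\emph{Part (ii) when $\ell>C_0s$.} Lemma~\ref{lem:spec} gives $b_tv^\top M_tv\le\tau m\sigma_0^2$ with $\tau=e^{Cs}$. Let $o$ be a top unit eigenvector of $(GG^\top)^{-1}$, with eigenvalue $\varsigma$. By (F3) and rotation invariance, $\varsigma\ge\tau m$ and $(o^\top z)^2\gtrsim\|z\|^2/m$ with probability at least $c\tau^{-1/2}$. Given $G$, the variable $o^\top e_0$ is a quadratic polynomial in $X_2$. Its mean is $\Lambda\varsigma\,o^\top z$ and its variance is at least $\sigma^2\varsigma$. By (F1), $\|e_0\|^2\gtrsim\tau m\sigma_0^2$ with probability at least $c\tau^{-1/2}$.

Take $x$ to be a large multiple of $\tau$. If the absolute constant $C_0$ is large, \eqref{eq:gap} gives the same lower bound for $\|e\|^2$, with half that probability. Since $s\le2t$, part (ii) follows.

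\medskip\noindent\textbf{Step 3: part (ii) when $\ell\le C_0s$.}
Let $C_2$ be a large constant.

\emph{Suppose $\min(\ka_+,\mu_1)\le C_2\ka_-$.} We claim that $b_tM_t\lesssim(n/N)\ka_*Q_{\ka_*}$ and $\ell\lesssim N$. If $\ka_+\le C_2\ka_-$, this holds because $\ka_\pm\asymp\ka_*$ and $s\lesssim N$, by Lemma~\ref{lem:spec}. If $\mu_1\le C_2\ka_-$, then $\Tr M_t\lesssim s$ gives $b_t\lesssim\ka_-$, so $b_tM_t\lesssim\Gamma\lesssim\ka_*Q_{\ka_*}$. In that case also $d\lesssim ne^{-u}$ for $u\ge0$, so $\ell\lesssim1$.

Now apply Step 1 with $s$ replaced by a large multiple of $N$. With $\mathbf Q$-probability at least $3/4$, $\ka\asymp\ka_*$ and $r^2\lesssim N$. Also $\|a\|^2\gtrsim n$ with probability at least $1/2$. Then \eqref{eq:law} gives (ii) with probability $1/4$.

\emph{Suppose $\min(\ka_+,\mu_1)>C_2\ka_-$.} Then $t\ge N$, by Lemma~\ref{lem:spec}. Fix $\ka_2=\min(\ka_+,\mu_1)$ and let $\ka_1$ range over $[\ka_-,2\ka_-]$. Then $\ka=\sqrt{\ka_1\ka_2}$ covers a $u$-interval of constant length, and $L^2\ge C_2/2$. Moreover
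\[
M\asymp M_t,\qquad(\Pi^2D)_{11}\ge\tfrac14,\qquad b_t\lesssim\frac{\ka_2}s(s+\Tr\Pi^2D),\qquad\frac\gamma\ka+\Tr QD=\frac{d(\ka_1)-d(\ka_2)}{L-1/L}\lesssim\frac sL .
\]
Let $x=D^{1/2}(I-2\Pi)y$ and consider the event
\[
\mathcal G=\big\{H\le Cs/L,\quad\|y\|\zeta\ge\sqrt s\,\|x\|,\quad\|\Pi g\|^2\ge c(s+\Tr\Pi^2D)\big\},
\]
with $c,C$ independent of $C_2$. Let $k=C'\sqrt s\,(x/\|x\|\pm e_1)$, where $e_1$ is the first basis vector and $0/0=0$. Choose the sign so that the two terms have nonnegative inner product. Under $\mathcal N(D^{1/2}k,D)$, the event $\mathcal G$ has probability at least $1/2$, by Markov's inequality, $\|QD\|\le1/L$ and (F1). Removing the shift leaves probability at least $e^{-\|k\|^2}/4$, by Cauchy--Schwarz. The standard Gaussian density is at least $(\det D)^{1/2}$ times that of $\mathcal N(0,D)$, and $\det D\ge e^{-Cs}$ by \eqref{eq:J0} and \eqref{eq:tilt}. Hence $\Prob(\mathcal G)\ge e^{-Cs}$.

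By (F2) and \eqref{eq:J0}, $\Prob_\ka(K=m)\ge e^{-Cs}$. Moreover $|\log(\ka/\ka_0)|\lesssim s$ and $\nu(\ka_0)\ge Ne^{-\ell}\ge e^{-Cs}$. So Lemma~\ref{lem:weight}(b) applies, and the union of the events $\mathcal G$ over our interval has $\mathbf Q$-mass at least $e^{-Cs}\ge e^{-2Ct}$.

On $\mathcal G$ we have $r^2\le H\lesssim s/L$, so $\|a\|\ge\|\Pi g\|/2$ if $C_2$ is large. Next, $1/r\ge\zeta/(2H)+H^{-1/2}$. Since $(I-2\Pi)^2D+4/\omega=(1+4/\omega)D$ and $\omega\asymp L$,
\[
\frac{\ka\|y\|^2}{r^2}\gtrsim\frac{\ka L^2}s\Big(\|x\|^2+\frac{\|y\|^2}L\Big)\gtrsim\frac{\ka L^2}s\|D^{1/2}y\|^2=\frac{\ka_2}s\,v^\top Mv .
\]
Multiplying by $\|a\|^2$ and using \eqref{eq:law} proves (ii). \qed

\section{Proof of Theorem~\ref{thm:subG}}
Let $\rho$ be the quantity multiplying $-c$ in the statement. We may assume that $\rho$ and $N$ exceed a large constant, that $\log(1/\delta)\le n$, and that $\Sigma$ is diagonal. By the sub-Gaussian tail bound, it suffices to prove $\theta^\top\hat\theta_\lambda\gtrsim\sqrt\rho\,\|\Sigma^{1/2}\hat\theta_\lambda\|>0$. This passes to the limit $\lambda\to0$, so let $\gamma>0$.

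For $\tau>0$, apply Lemma~\ref{lem:subG} with $L=\diag(\sqrt\tau,\Sigma^{1/2})$ and $z_i=(-\eta_i,\Sigma^{-1/2}W_i)$ to the vectors $v=(0,\theta)$ and $v'=(\sqrt\tau,0)$. By Lemma~\ref{lem:spec}(c), the extra eigenvalue changes $\ka$ and $N$ by constant factors only. Let $\beta_\tau$ consist of the last $p$ coordinates of $P(v+v')$. Divided by $(v+v')^\top P(v+v')$, it minimizes
\[
\|\beta\|^2+(1-\theta^\top\beta)^2/\tau+\|\eta-Y^\top\beta\|^2/\gamma ,
\]
and the divisor is the inverse of the minimum. So $\beta_\tau$ tends to a positive multiple of $\hat\theta_\lambda$ as $\tau\to\infty$, and it suffices to bound $\beta_\tau$ uniformly in $\tau$.

The lemma gives
\[
v^\top Pv\asymp\ka\theta^\top(\Sigma+\ka)^{-1}\theta,\qquad\|L^\top Pv\|^2\lesssim\frac nN\ka^2\theta^\top\Sigma(\Sigma+\ka)^{-2}\theta .
\]
The number $v'^\top Pv$ is a coordinate of $L^\top Pv$, and $\rho$ is large. Hence $\theta^\top\beta_\tau\ge v^\top Pv/2$.

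The last $p$ coordinates of $Pv'$ form the vector $\beta'=(v'^\top Pv')WA^{-1}\eta$, where $A=\gamma+W^\top W$ and $v'^\top Pv'\lesssim\ka$. It remains to show that
\[
\|\Sigma^{1/2}\beta'\|^2\lesssim\ka^2\big(\Tr\Pi^2+\|\Pi\|^2\log(1/\delta)\big)/N .
\]
Fix a small constant $\eps$. If $\Tr\Pi^2\ge\eps^3n$, this follows from $\|L^\top Pv'\|^2\lesssim\ka^2n/N$.

Otherwise $k=\#\{j:\lambda_j>\eps\ka\}\le4\eps^{-2}\Tr\Pi^2\le4\eps n$, and $\gamma+\sum_{j>k}\lambda_j\asymp\ka n$. Split $Z=\Sigma^{-1/2}W$ into its first $k$ rows $Z_1$ and the rest $Z_2$, and split $\Sigma$ accordingly. For diagonal $B\succeq0$, the Hanson--Wright inequality and a net give $\|Z_2^\top BZ_2-(\Tr B)I\|\lesssim\sqrt n\|B\|_F+n\|B\|$ with probability $1-2e^{-n}$. So, with probability $1-Ce^{-cn}$,
\begin{gather*}
A_2:=\gamma+Z_2^\top\Sigma_2Z_2\asymp\ka nI,\qquad Z_1Z_1^\top\asymp nI,\\
\|\Sigma_2Z_2\|^2\lesssim\ka^2(\Tr\Pi^2+n\|\Pi\|^2),\qquad\|\Sigma_2Z_2\|_F^2\lesssim n\ka^2\Tr\Pi^2 .
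\end{gather*}
The two blocks of $B_0=\Sigma^{1/2}WA^{-1}$ are $(\Sigma_1^{-1}+Z_1A_2^{-1}Z_1^\top)^{-1}Z_1A_2^{-1}$ and $\Sigma_2Z_2A^{-1}$. The first has rank $k$ and squared norm $\lesssim1/n$, and $\|\Pi\|\gtrsim1$ if $k>0$. Hence
\[
\|B_0\|_F^2\lesssim\Tr\Pi^2/n,\qquad\|B_0\|^2\lesssim\|\Pi\|^2/n+\Tr\Pi^2/n^2 .
\]
The Hanson--Wright inequality in $\eta$ concludes the proof. \qed

\section{Proof of Theorem~\ref{thm:minimax}}
We work with $\Gamma=\Sigma_\theta$. By Lemma~\ref{lem:spec}(c), this changes $N$ by a constant factor only.

\emph{Part (i).} Constants may depend on $\eps$. Take $t=c\cM\le c\Delta^2$ with $c$ small, and $s=N+t$. We may assume $t\ge1$. The definition of $F$, and \eqref{eq:Fvar} with $w=\theta/\|\theta\|^2$, give
\[
\min(\ka,\lambda_1)F(\ka)\le2\Delta^{-2},\qquad\ka_-\big(F(\ka_-)-F(\ka_+)\big)\le\Delta^{-2}.
\]
We claim that some $\tau>0$ satisfies $\|T_t\|\lesssim\tau$, $\Tr T_t\lesssim\tau s$ and $\tau F(\ka_-)\lesssim\Delta^{-2}$.

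If $n_\lambda\le Cn$, then $t\lesssim N\asymp n$, so $\ka_\pm\asymp\ka_*$ and $\tau=\min(\mu_1,\ka_*)$ works. If $n_\lambda>Cn$, interlacing gives $d(\lambda_2)\ge(n_\lambda-n)/2$. So $\lambda_2<\ka_*$, and Lemma~\ref{lem:spec}(b) gives $J(\lambda_2)\ge s$. Thus $\ka_-\ge\lambda_2$. If $\phi$ is the angle between $\theta$ and $v_1$, then
\[
\mu_1\le\lambda_2+\lambda_1\sin^2\phi,\qquad1/F(\ka_-)\ge\tfrac12\|\theta\|^2\max(\lambda_2/\lambda_1,\sin^2\phi).
\]
Since $\Tr M_t\lesssim s$, the choice $\tau=\mu_1$ works.

It follows that $b_t\lesssim\ka_-+\tau$ and $S_t\lesssim\Delta^{-2}$, so $tS_t\le n$. The term $\tau$ in $b_t$ contributes $\lesssim s/(n\Delta^4)\lesssim\Delta^{-2}$ to $V_tF(\ka_*)^2$. So does the term $\ka_-$ if $\ka_*\le\lambda_1$. If $\ka_*>\lambda_1$, then $\ka_-T_t\preceq\Gamma^2$ bounds its contribution by $C(r(\Sigma^2)+t)/(n\Delta^4)$. Hence $\rho_t\gtrsim\cM$, and Theorem~\ref{thm:main} gives $\E\R\le Ce^{-c\rho_t}+Ce^{-ct}$.

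\emph{Part (ii).} Take $\theta=\Delta\sqrt{\lambda_1}\,v_1$, so that $\mu_j=\lambda_{j+1}$ and $F(\ka)=(1/\lambda_1+1/\ka)/\Delta^2$. Since $(1+\ka_*/\lambda_1)^2\Tr\Pi_{\ka_*}^2\ge r(\Sigma^2)-1$, formula \eqref{eq:typical} gives $\cE\le1+\rho_1\lesssim1+(N/n)\cM$.

Now let $\Delta^2\ge n_\lambda$. Then $\cM\asymp\Delta^2$, because $r(\Sigma^2)\le n_\lambda$. Take $t=\Delta\sqrt{n_\lambda}$. For $\ka<\ka_*$ we have $J(\ka)\le\min(\gamma+\Tr\Gamma,N\ka_*)/\ka$, so $\ka_-\le(n_\lambda/t)\min(\lambda_2,\ka_*)$. Hence $b_t\ge\|T_t\|\gtrsim\min(\lambda_2,\ka_*)$ and $S_t\gtrsim t/(n_\lambda\Delta^2)=1/t$. Thus $\cE\lesssim t\asymp\cM\sqrt{n_\lambda}/\Delta$. \qed

\section{Auxiliary results (Algebra)}\label{app:alg}
\begin{lem}\label{lem:spec}
Regard $J$ as a function of $u=\log(\ka/\ka_*)$, and let $s=N+t$.
\begin{enumerate}
\item[(a)] $N\ge1/4$, $Ne^{-|u|}\le\nu\le Ne^{|u|}$ and $N(|u|-1)\le J\le N(e^{|u|}-1-|u|)$. Consequently $1\le|\log(\ka_\pm/\ka_*)|\le1+s/N\le5s$ and $M_t\asymp\Pi_{\ka_-}(I-\Pi_{\ka_+})$.
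\item[(b)] $|d-n+\frac12|+\nu\lesssim N+J$. In particular $\Tr M_t\le d(\ka_-)-d(\ka_+)\lesssim s$.
\item[(c)] Compressing $\Gamma$ to a hyperplane changes $N$ by at most $2$. If $N\ge4$, it changes $\ka_*$ by a factor at most $2$.
\end{enumerate}
\end{lem}
\begin{proof}
At $\ka_*$, the integer variable $K$ of Appendix~\ref{app:res} has mean $n-\frac12$ and variance $N$, so $N\ge1/4$. Differentiation gives $J'=n-\frac12-d$, $J''=\nu$ and $|\nu'|\le\nu$. Integrating proves (a), since $M_t=(1-\ka_-/\ka_+)\Pi_{\ka_-}(I-\Pi_{\ka_+})$.

Part (b) is clear for $|u|\le1$. For $u\ge1$ we have $J(u)\ge\int_{u-1}^u(u-x)\nu(x)\,dx\ge\nu(u)/(2e)$ and $J'(u)\le J'(u-1)+e\nu(u)\le J(u)+e\nu(u)$. The case $u\le-1$ is symmetric.

For (c), interlacing shows that $\Tr\Pi_\ka$ and $\Tr\Pi_\ka^2$ each decrease by an amount in $[0,1]$. So $d$ and $\nu$ change by at most $1$. Conclude with $|\nu-N|\le|J'|$ and $|J'|\ge N(1-e^{-|u|})$.
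\end{proof}

\section{Auxiliary results (Probability)}\label{app:prob}
Besides the inequalities of Hanson--Wright, Harris, Bernstein and Freedman, we use four known facts.
\begin{enumerate}
\item[(F1)] If $f$ is a nonzero polynomial of degree at most two in a Gaussian vector, then $\Prob(|f|\le\eps(\E f^2)^{1/2})\le C\sqrt\eps$ \cite{CW}.
\item[(F2)] If a sum $K$ of independent Bernoulli variables has integer mean $m$, then $m$ is a mode \cite{Da}. By Chebyshev's inequality, $\Prob(K=m)\gtrsim(1+\operatorname{Var}K)^{-1/2}$. A Poisson summand is allowed, by taking a limit.
\item[(F3)] If $G$ is an $m\times m$ standard Gaussian matrix, then $\Prob(\|G^{-1}\|^2\ge\tau m)\ge c\tau^{-1/2}$ for $\tau\ge1$ \cite{Ed,Sz}.
\item[(F4)] Let $Z$ have $k$ independent isotropic sub-Gaussian columns, and let $\mathcal T$ be a set of unit vectors with $\E\sup_{x\in\mathcal T}|g^\top x|\le c\sqrt k$ for a small $c$. Then $\inf_{\mathcal T}\|Z^\top x\|^2\ge k/2$ with probability $1-2e^{-ck}$ \cite[Section 9.1]{Ve}.
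\end{enumerate}
The next two lemmas use the notation of Appendix~\ref{app:res}.

\begin{lem}\label{lem:law}
$\mathbf Q$ is a probability law. Under it, $\|a\|^2\sim\chi^2_{m+1}$, and
\[
w=\sqrt\ka\,\frac{\|y\|}r\,\Gamma^{-1/2}a=(I-\Pi)v-\frac{\|y\|}rQ^{1/2}g
\]
has the law of $Pv$. In particular \eqref{eq:law} holds.
\end{lem}
\begin{proof}
We have $Pv=v-X\beta$, where $\beta$ is the unique zero of $\Psi(X,\beta)=X^\top(v-X\beta)-\gamma\beta$. The derivative of $\Psi$ in $\beta$ is $-A$, with $A=X^\top X+\gamma$. For almost every $X$, the zero $\beta$ is nonzero and the derivative in $X$ is onto there. The coarea formula on $\{\Psi=0\}$ therefore gives
\[
\E f(Pv)=\int\E\big[\delta(\Psi)\det A\ f(v-X\beta)\big]d\beta,
\]
where $\delta(\cdot)$ is surface measure on the zero set divided by the normal Jacobian.

By rotation invariance take $\beta=\alpha e_1$, with measure $|\mathbb S^{m-1}|\alpha^{m-1}d\alpha$. Let $x_j$ be the columns of $X$ and $w=v-\alpha x_1$. The constraints $x_j^\top w=0$ for $j\ge2$ contribute the factor $(2\pi w^\top\Gamma w)^{-(m-1)/2}$. Given these constraints, the vectors $\Gamma^{-1/2}x_j$ are independent $\mathcal N(0,I-oo^\top)$, where $o$ is the unit vector along $\Gamma^{1/2}w$.

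Put $G=\Gamma^{-1/2}X$ and $a'=\Gamma^{-1/2}x_1$. By the Cauchy--Binet formula,
\[
\det A=\sum_{|\cS|=|\mathcal I|}\gamma^{m-|\cS|}\Big(\prod_{j\in\cS}\mu_j\Big)(\det G_{\cS,\mathcal I})^2 .
\]
Let $|\cS|=k$. If $1\notin\mathcal I$, the squared minor has conditional mean $k!\,\|o_{\cS^c}\|^2$. If $1\in\mathcal I$, its conditional mean is
\[
(k-1)!\;a_\cS'^\top\operatorname{adj}(I-o_\cS o_\cS^\top)a'_\cS=(k-1)!\,\big(\|o_{\cS^c}\|^2\|a'_\cS\|^2+\langle o_\cS,a'_\cS\rangle^2\big).
\]
For any $\ka>0$, put $a=\Gamma^{1/2}w/(\ka\alpha)$, and let $\Omega_0$ be the numerator of $\Omega$ evaluated at these $a,a'$. Summing over $\mathcal I$ and $\cS$, with $K_0=m-k$, shows that $\det A$ has conditional mean
\[
(m-1)!\,e^{\psi(\ka)}\,\E_\ka[\mathbf 1_{K=m}\Omega_0]/\|a\|^2 .
\]

Now randomize $\ka$ so that $\|a\|^2\sim\chi^2_{m+1}$ given $X$. Its density with respect to $d\ka/\ka$ is proportional to $\|a\|^{m+1}e^{-\|a\|^2/2}$. The powers of $\|a\|$ cancel, and the numerical constants multiply to $2$ by Legendre's duplication formula. The remaining constraint is $x_1^\top w-\gamma\alpha=\ka\alpha(\langle a,a'\rangle-\gamma/\ka)$. With $\varphi$ the standard Gaussian density, the joint law is therefore
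\[
2e^{\gamma/\ka}\det(I+\Gamma/\ka)\,\E_\ka[\mathbf 1_{K=m}\Omega_0]\,e^{-\|a\|^2/2}\varphi(a')\,\delta\big(\langle a,a'\rangle-\gamma/\ka\big)\,da'\,\frac{d\alpha}\alpha\,\frac{d\ka}\ka .
\]
Change variables to $g=a'-a$ and $r=\|y\|/(\alpha\sqrt\ka)$. Then $dg=\det(I+\Gamma/\ka)\,da'$ and $a=r\hat y-\Pi g$. On the constraint, $e^{\gamma/\ka}e^{-\|a\|^2/2}\varphi(a')=\varphi(g)$. Finally, $\delta(r^2+r\zeta-H)\,dr/r$ is a point mass $1/(r^2+H)$ at the positive root. The resulting law is $\mathbf Q$.
\end{proof}

\begin{lem}\label{lem:weight}
Fix $\ka$, and let $g$ be standard Gaussian.
\begin{enumerate}
\item[(a)] $\E\,\Omega^2\lesssim(1+\nu(\ka))^2$, where the expectation is over $g,\cS$ and $K_0$.
\item[(b)] Let $s,C\ge1$, and suppose that $|\log(\ka/\ka_0)|\le Cs$ and $e^{-Cs}\le\nu(\ka_0)\le e^{Cs}$. There is $C'$, depending only on $C$, such that $\Prob(\Omega<e^{-C's})\le e^{-Cs}/2$ for each fixed $(\cS,K_0)$ with $K=m$.
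\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $U=\sum_{j\notin\cS}\pi_j^2g_j^2$ and $U'=K_0+\sum_{j\in\cS}(1-\pi_j)^2g_j^2$. Let $\zeta_\cS$ be the part of the sum $\zeta$ indexed by $\cS$. Then
\[
\Omega\lesssim H+\zeta^2+\zeta_\cS^2+U+U'+UU'/H .
\]
Given $g$, each of $U,U'$ has mean at most $H$ and variance at most $H_4=\gamma/\ka+\sum_jQ_{jj}g_j^4$. They are monotone in $\cS$ in opposite directions, so Harris' inequality gives $\E_\ka(UU'/H)^2\le(H+H_4/H)^2$. By Jensen's inequality, $(H_4/H)^2\le1+\sum_jQ_{jj}g_j^6/H$.

Condition on all coordinates of $g$ but the $j$th. Both $Q_{jj}g_j^6/H$ and $Q_{jj}g_j^2/H$ then have mean of order $\min\{1,Q_{jj}/(H-Q_{jj}g_j^2)\}$. Summing over $j$ gives $\E(H_4/H)^2\lesssim1$, and (a) follows.

(b) Consider the three numbers
\[
A_1=K_0+\sum_{j\in\cS}(1-\pi_j),\qquad A_2=\frac\gamma\ka+\sum_{j\notin\cS}\pi_j,\qquad A_3=\nu-\|Q\| .
\]
At $\ka_0$ we have $A_1=A_2$ and $A_1+A_2\ge\nu$. Since $d(\ka_0)$ is an integer, each $\min(\pi_j,1-\pi_j)$ is at most $\gamma/\ka_0$ plus the sum of the others, so $A_3\ge\nu/3$ there. Moving to $\ka$ changes each $A_i$ by a factor at most $e^{Cs}$. Hence all three are at least $e^{-2Cs}/3$.

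Let $\eps=e^{-C''s}$ with $C''$ large. Each of the finitely many bounds below fails with probability at most $e^{-Cs}/100$, by (F1) or by Markov's inequality.

Put $c_1=\|\hat y_{\cS^c}\|$. If $c_1>0$, the coordinate of $a$ along $\hat y_{\cS^c}$ is $c_1r-x^\top g$, for a fixed $x$ with $\|x\|\le1$. The equation for $r$ gives
\[
(c_1r-x^\top g)(c_1r+x^\top g+c_1\zeta)=c_1^2H-(x^\top g)^2-c_1\zeta\,x^\top g=:f(g).
\]
Here $f(g)=c_1^2\gamma/\ka+g^\top Bg$, and the symmetric form $B$ agrees with $c_1^2Q$ on $x^\perp$. So $\E f\ge c_1^2A_3-\|B\|$, while $\operatorname{Var}f\ge\|B\|^2$. Thus $(\E f^2)^{1/2}\gtrsim c_1^2A_3$, and we may assume $|f|\ge\eps c_1^2$. The second factor on the left is at most $1/\eps$ in absolute value. Hence $\|a_{\cS^c}\|\ge\eps^2\|\hat y_{\cS^c}\|^2$. The same argument gives $\|a'_\cS\|\ge\eps^2\|\hat y_\cS\|^2$.

Next, $g=a'-a$ and $\langle a,a'\rangle=\gamma/\ka$ give
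\begin{align*}
K_0+\sum_{j\in\cS}(1-\pi_j)g_j^2&=K_0+\|a'_\cS\|^2-\langle a_\cS,a'_\cS\rangle-r\langle\hat y_\cS,g_\cS\rangle,\\
\frac\gamma\ka+\sum_{j\notin\cS}\pi_jg_j^2&=\|a_{\cS^c}\|^2+\langle a_\cS,a'_\cS\rangle+r\langle\hat y_{\cS^c},g_{\cS^c}\rangle .
\end{align*}
The left sides have means $A_1$ and $A_2$, so we may assume that they exceed $\eps$. The last terms on the right are bounded in absolute value by $\|\hat y_\cS\|/\eps\le\|a'_\cS\|^{1/2}/\eps^2$ and by $\|a_{\cS^c}\|^{1/2}/\eps^2$. So either $|\langle a_\cS,a'_\cS\rangle|\ge\eps/3$, or both $\|a_{\cS^c}\|^2$ and $\|a'_\cS\|^2+K_0$ are $\gtrsim\eps^{12}$. Since $r^2+H\le1/\eps$, we get $\Omega\gtrsim\eps^{25}$.
\end{proof}

\begin{lem}\label{lem:subG}
Let $z_1,\dots,z_n$ be i.i.d., with independent centered sub-Gaussian coordinates of variance one. Let $\gamma>0$, let $L$ be a matrix, and compute $\ka=\ka_*$ and $N$ for $\Gamma=LL^\top$. Put $P=(I+\gamma^{-1}\sum_iLz_iz_i^\top L^\top)^{-1}$. For fixed $v$, with probability at least $1-Cne^{-cN}$,
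\[
\|L^\top PL\|\lesssim\frac{\ka n}N,\qquad v^\top Pv\asymp v^\top(I-\Pi_\ka)v,\qquad\|L^\top Pv\|^2\lesssim\frac{\ka n}N\,v^\top Q_\ka v .
\]
\end{lem}
\begin{proof}
Let $\ell=\lfloor\eps N\rfloor$ for a small constant $\eps$. We may assume $v\ne0$ and $\ell\ge C\log n$ with $C$ large. Put
\[
P_i(x)=\Big(I+x\Gamma+\gamma^{-1}\sum_{l\le i}Lz_lz_l^\top L^\top\Big)^{-1}.
\]
Fix an integer $j\in[n-N/8,n]$. Define $x_0$ by $d(1/x_0)=j+\ell$. Then $x_0\asymp1/\ka$, since $|J'|\ge N(1-e^{-|u|})$. For $i\le j$, put
\[
k=j+\ell-i,\qquad x_i=\frac{x_0k}{j+\ell},\qquad R_i=x_iL^\top P_i(x_i)L\preceq I,\qquad E_i=\gamma x_i+\Tr R_i-k .
\]
We first show that, with probability $1-Cne^{-c\ell}$,
\begin{equation}\label{eq:path}
\max_{i\le j}|E_i|\le\ell/4,\qquad v^\top P_j(x_j)v\asymp v^\top P_0(x_0)v\asymp v^\top(I-\Pi_\ka)v .
\end{equation}

\emph{The trace.} We have $E_0=0$. Stop the process once $|E_i|>\ell/4$, and let $\E$ denote expectation over $z=z_{i+1}$. Lowering $x_i$ to $x_{i+1}$ turns $R_i$ into $R=(1-1/k)R_i(I-R_i/k)^{-1}$. Adding the sample then gives $R_{i+1}=R-Rzz^\top R/U$, where
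\[
U=\gamma x_{i+1}+z^\top Rz,\qquad U'=\gamma x_{i+1}+z^\top R(I-R)z\in[0,U].
\]
Hence $E_{i+1}-E_i=U'/U-\E U'/k+O(1/k)$ and $\E U=k+E_i+O(1)$. Both $U$ and $U'$ have variance $O(k)$, and
\[
\frac{U'}U-\frac{\E U'}{\E U}=\frac{(U'-\E U')-(U'/U)(U-\E U)}{\E U}.
\]
So $U'/U$ has variance $O(1/k)$. Its mean differs from $\E U'/\E U$ by $|\operatorname{Cov}(U'/U,U)|/\E U=O(1/k)$. Therefore
\[
E_{i+1}=(1-\vartheta_i)E_i+\xi_i+O(1/k),\qquad\vartheta_i=\frac{\E U'}{k\,\E U}\in[0,1],
\]
where the martingale differences $\xi_i$ are bounded by $1$ and have conditional variance $O(1/k)$. By summation by parts, $|E_i|\le2\max_{l<i}|\xi_0+\dots+\xi_l|+O(\log n)$. Freedman's inequality gives the first half of \eqref{eq:path}.

\emph{The quadratic form.} Let $P'=P_i(x_{i+1})$ and $\Upsilon=x_{i+1}(z^\top L^\top P'v)^2/v^\top P'v$. Conditionally, $\Upsilon$ has mean at most $1$ and bounded $\psi_1$-norm. By the resolvent identity, lowering $x$ raises $\log v^\top P_i(x)v$ by $\E\Upsilon/k+O(k^{-2})$. Adding the sample changes it by $\log(1-\Upsilon/U)$.

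By the Hanson--Wright inequality and a union bound, $|U-k|\le\frac23\sqrt{k\ell}$ and $\Upsilon\le\ell/6$ at all steps, with probability $1-Cne^{-c\ell}$. The total change in one step is then
\[
(\E\Upsilon-\Upsilon)/k+O\big(k^{-2}+\Upsilon\ell^{1/2}k^{-3/2}\big).
\]
The weights $1/k$ and $\ell^{1/2}k^{-3/2}$ are at most $1/\ell$, and their squares sum to $O(1/\ell)$. The second weights themselves sum to $O(1)$. By Bernstein's inequality for martingales, the changes sum to $O(1)$ with probability $1-Ce^{-c\ell}$. This proves \eqref{eq:path}.

\emph{The first two claims.} Taking $j=n$ and using $P\succeq P_n(x_n)$ gives the lower bound on $v^\top Pv$.

Now take $j=n-\lfloor N/8\rfloor$, so that $x_j\asymp N/(\ka n)$ and $\gamma x_j+\Tr R_j\le2\ell$. Let $\mathcal T$ be the set of unit vectors of the form $R_j^{1/2}x$ with $\|x\|^2\le2$. Its Gaussian width is at most $2\sqrt\ell$, so (F4) applies to the last $n-j$ samples. For any $w\ne0$, either $w^\top P_j(0)^{-1}w\ge x_j\|L^\top w\|^2$, or $L^\top w/\|L^\top w\|\in\mathcal T$. In the second case the last samples add at least $(n-j)\|L^\top w\|^2/(2\gamma)\ge x_j\|L^\top w\|^2$ to $w^\top P^{-1}w$. Thus $P^{-1}\succeq x_j\Gamma$. This gives $\|L^\top PL\|\le1/x_j$ and $P\preceq2P_j(x_j)$.

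\emph{The third claim.} Let $v_0=(I-\Pi_\ka)v$ and $h=L^\top v_0$. Then $v=v_0+Lh/\ka$ and $\|h\|^2=\ka v^\top Q_\ka v$. We may assume $h\ne0$, since otherwise $L^\top Pv=0$. The first two claims, applied to $Lh$, give
\[
\|L^\top PLh\|^2/\ka^2\le\|L^\top PL\|\,h^\top L^\top PLh/\ka^2\lesssim(n/N)\|h\|^2 .
\]
For $v_0$, let $\tilde L$ be $L$ with an extra row $\sqrt\ka\,h^\top/\|h\|$, indexed by $0$, and define $\tilde P$ from $\tilde L$. Block inversion gives $\tilde L^\top\tilde Pe_0=\tilde P_{00}\sqrt\ka\,L^\top Pv_0/\|h\|$. The squared norm of this vector is at most $\|\tilde L^\top\tilde P\tilde L\|\tilde P_{00}$. By Lemma~\ref{lem:spec}(c) and the first two claims,
\[
\|\tilde L^\top\tilde P\tilde L\|\lesssim\ka n/N,\qquad\tilde P_{00}\gtrsim\big[(I+\tilde L\tilde L^\top/\ka)^{-1}\big]_{00}\ge1/2 .
\]
Hence $\|L^\top Pv_0\|^2\lesssim(n/N)\|h\|^2$.
\end{proof}

\end{document}
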